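# No blow-up in haptotaxis: global regularity in every dimension and well-posedness under strong degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the haptotaxis system $u_t=\Delta u-\nabla\cdot(u\nabla w)$, $w_t=-uw$ has global bounded classical solutions for arbitrarily large data in every space dimension. This settles, in bounded domains, a regularity problem posed by Corrias, Perthame and Zaag. The result also holds for the anisotropic myopic model of glioma invasion, and it needs no logistic damping. The main estimate is local and uses no derivatives of the coefficients or the data. It therefore also gives existence and uniqueness of bounded solutions for the strongly degenerate model of Winkler and Surulescu in every dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a smooth bounded connected domain with outer normal $\mathbf n$. We study
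$$
u_t=\nabla\cdot(D\nabla u+ub-uD\nabla w)+uf(x,u,w),\qquad w_t=-ug(w), \tag{1.1}
$$
$$
(D\nabla u+ub-uD\nabla w)\cdot\mathbf n=0\ \text{ on }\partial\Omega,\qquad (u,w)|_{t=0}=(u_0,w_0). \tag{1.2}
$$
Here $u$ is a cell density, $w$ is a non-diffusing attractant, and $D(x)\ge0$ is a symmetric matrix. The choice $b=\nabla\cdot D$ gives the myopic diffusion $\nabla\nabla:(Du)$ of the glioma model in [4]. The choice $D=I$, $b=0$, $f=0$ gives the angiogenesis system of [2, 3].

### Previous results

* Corrias, Perthame and Zaag [2, 3] found the entropy $\int u\log u+\frac12\int|\nabla w|^2/g(w)$ and constructed weak solutions. They obtained $L^p$ bounds when $\|u_0\|_{L^{n/2}}$ is small, and left open whether regularity can break down for large data. Perthame and Vasseur [10] proved $L^\infty$ regularization in the same scale-invariant setting. The entropy is supercritical for $n\ge3$. A recent result for a related model [8] accordingly covers large data for $n=2$, but needs smallness for $n=3$.
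* Winkler and Surulescu [13] constructed global weak solutions for $n=1$, $D=d$, $b=d_x$, where $\sqrt d$ is Lipschitz and may vanish on any closed set. Boundedness and uniqueness were left open (see [14]). For non-Lipschitz degeneracies with $\int 1/d<\infty$, still with $n=1$, Winkler [12] proved stabilization and showed that solutions can become unbounded instantly.
* Heihoff [6] treated myopic diffusion for $n=2,3$, with $g(w)=w$ and $f=\mu(1-u^{p-1})$, $\mu>0$, $p\ge2$. For positive definite $D$ he obtained classical solutions if $p>2$ or $\mu\ge\|w_0\|_\infty$. For a class of degenerate $D$, which cannot vanish on an open set, he obtained weak solutions.
* For a *diffusing* attractant, $w_t=\Delta w-uw$, large-data regularity in all dimensions was recently proved by Shi, Wang and Yang [11]. They use the heat kernel representation of $w$ and the dissipation of $|\nabla^2w|^2+|\nabla w|^4$. Neither is available for (1.1).

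### New results

Fix $K\ge1$ and $M>0$. We always assume:

**(G)** $g\in C^1([0,M])$, $g(0)=0$, $g'\ge0$, and $0<g\le K$ on $(0,M]$.

**(F)** $f\in C^1(\bar\Omega\times[0,\infty)\times[0,M])$, and for some $\mu\in[0,K]$,
$$-K\big(1+\mu u+ug(w)\big)\le f\le K-\mu u .$$

This allows $f=0$ and $f=\mu(1-u)$ for any $\mu\ge0$. If $g'(0)>0$, it also allows $f=w(1-u)$.

**Theorem 1 (no blow-up).** *Let $D,b,g$ be smooth, with $D$ positive definite on $\bar\Omega$. Let $u_0,w_0\in C^{2+\vartheta}(\bar\Omega)$, $0<\vartheta<1$, satisfy $u_0\ge0$, $0\le w_0\le M$ and the boundary condition.*

1. *Problem (1.1)–(1.2) has a unique global classical solution $u,w\in C^{2,1}(\bar\Omega\times[0,\infty))$.*
2. *If $\sup_t\int_\Omega u<\infty$, in particular if $f\le0$ or $\mu>0$, then $u$ is bounded on $\Omega\times(0,\infty)$.*
3. *If $f=0$ and $u_0\not\equiv0$, then $(u,w)\to(\pi,0)$ uniformly as $t\to\infty$. Here $\pi$ is the no-flux solution of $\nabla\cdot(D\nabla\pi+\pi b)=0$ with $\int\pi=\int u_0$. The convergence is exponential if $g'(0)>0$.*

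For the degenerate problem, let $D,b$ be measurable and suppose that
$$
0\le d\le K,\quad \sqrt d\ \text{ is $K$-Lipschitz},\quad K^{-1}d\,I\le D\le Kd\,I,\quad |b|\le K\sqrt d . \tag{1.3}
$$
For suitable $K$, this includes $D=d(x)D_0(x)$, $b=\nabla\cdot D$, with $D_0$ Lipschitz and uniformly positive definite. Put $\Omega_+=\{x\in\Omega:d(x)>0\}$ and
$$V=\Big\{v\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega_+):\ |v|_d^2:=\int_{\Omega_+}d|\nabla v|^2<\infty\Big\}.$$
A *bounded weak solution* is a pair $(u,w)$ with the following properties:

* $0\le u\in L^\infty(\Omega\times(0,T))$ and $a:=ue^{-w}\in L^2(0,T;V)$ for all $T<\infty$;
* $0\le w\le M$ and $w(t)=w_0-\int_0^tug(w)$;
* with $J=e^wD\nabla a+ub$ on $\Omega_+$ and $J=0$ elsewhere, for all $\varphi\in C_c^\infty(\bar\Omega\times[0,\infty))$,
$$
\int_0^\infty\!\!\int_\Omega(-u\varphi_t+J\cdot\nabla\varphi-uf\varphi)=\int_\Omega u_0\varphi(0). \tag{1.4}
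$$

**Theorem 2 (strong degeneracy).** *Assume (1.3). For all $0\le u_0\in L^\infty(\Omega)$ and $w_0\in C(\bar\Omega;[0,M])$ there is exactly one global bounded weak solution.*

Both theorems rest on a local estimate.

**Theorem 3 (local bound).** *Let $D(x)$ and $b(x)$ be measurable on $B_1$, with $K^{-1}I\le D\le KI$ and $|b|\le K$. Let $u>0$ and $0\le w\le M$ be Lipschitz on $\bar B_1\times[0,T]$ and solve (1.1) in distributions, where $f$ is any measurable function obeying the inequalities in (F). Then*
$$\int_{B_{1/2}}u(t)\le C_1\Big(1+\int_0^t\!\!\int_{B_1}u\Big),\qquad \sup_{B_{1/2}\times[0,T]}u\le C_2. \tag{1.5}$$
*The constant $C_1$ depends only on $n,K,M$, a bound for $u(\cdot,0)$, and a modulus of continuity of $w(\cdot,0)$. For a certain $\eta=\eta(n,K,M)>0$, the constant $C_2$ depends in addition only on a lower bound for $g(\eta)$ and an upper bound for $\int_0^T\!\int_{B_1}u$. If $w(\cdot,0)\le\eta$, the last quantity may be replaced by $\sup_t\int_{B_1}u$.*

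To my knowledge, Theorem 1 is new for every $n\ge3$, even when $D=I$, $b=0$, $f=0$ and $g(w)=w$. The boundedness and uniqueness in Theorem 2 appear to be new even for $n=1$.

There are two limitations. Theorem 2 does not cover tensors whose eigenvalues vanish at different rates. Also, the existence theorem in [13] needs only an upper bound on $f$, whereas (F) is two-sided.

### Method

As in [11], we localize the entropy and treat separately the places where the attractant is small. The difficulty here is that $w$ is never smoothed. The part $|\nabla w|^2/g(w)$ of the entropy depends on the whole past and cannot be estimated inside one parabolic cylinder. Three ideas overcome this.

1. We compute the entropy with an auxiliary attractant which starts from a constant. The resulting inequality contains no gradient of the initial data (Section 3).
2. We prove decay, as the radius shrinks, for the Fisher information integrated over the *entire past* (Sections 4 and 5).
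3. Every scale at which this decay can fail consumes a definite amount of attractant. So only boundedly many such scales occur before $w$ is locally small, and smallness of $w$ gives decay again (Section 5).

## 2. Normalization and linear estimates

In Sections 2–5, the constants $c,C$ depend only on $n,K,M$ unless stated otherwise. Fix $\gamma\in(0,M]$ so small that
$$e^{-\gamma}\ge\tfrac12,\qquad e^{\gamma M}-e^{-\gamma}\le\tfrac12\sqrt\gamma. \tag{2.1}$$
For $0<r\le1$, let $\mathcal S_r$ be the class of solutions as in Theorem 3, on a cylinder $\bar B_1\times[t_1,0]$ with arbitrary $t_1<0$, such that
$$|b|\le r,\quad -r^2-K(\mu u+ug(w))\le f\le r^2-\mu u,\quad u(t_1)\le r^2,\quad \operatorname{osc}_{B_1}w(t_1)\le\gamma .$$
For $R\le1$, the scaling $(u,w)\mapsto(R^2u,w)(Rx,R^2t)$ maps $\mathcal S_r$ into $\mathcal S_{rR}$.

We use the standard variables $\rho=e^w$ and $a=u/\rho$ (cf. [3, 5]). Then $1\le\rho\le e^M$, $0\le-\rho_t\le Ca$ and $|f|\le r^2+Ca$. The flux is $J=\rho D\nabla a+ub$, and
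$$\mathcal La:=\rho a_t-\nabla\cdot(\rho D\nabla a)=\nabla\cdot(\rho ab)+a(\rho f+|\rho_t|). \tag{2.2}$$
For $t<t_1$ set $a=0$ and $w=w(t_1)$. For $s\le0$ write $Q_R(s)=B_R\times(s-R^2,s]$, and let $Q_R=Q_R(0)$. On parabolic cylinders we use
$$m(R,s)=R^{-n}\iint_{Q_R(s)}a,\qquad j(R,s)=R^{2-n}\iint_{Q_R(s)}|\nabla\sqrt a|^2,\qquad m^*(R)=\sup_{s\le0}m(R,s),$$
$$E(R,s)=m(R,s)+j(R,s)+(rR)^2\iota(R,s).$$
Here $\iota(R,s)=1$ if $t_1\in[s-R^2,s]$, and $\iota(R,s)=0$ otherwise. Over the entire past we use
$$H(R)=R^{-n}\int_{t_1}^0\!\int_{B_R}a,\qquad I(R)=R^{2-n}\int_{t_1}^0\!\int_{B_R}|\nabla\sqrt a|^2,$$
$$X(R)=R^{-n}\int_{t_1}^0\inf_{\lambda\in\mathbb R}\int_{B_R}|\sqrt a-\lambda|^2 .$$
All these quantities are scale invariant. We state the lemmas at unit scale, for a solution in $\mathcal S_r$, and rescale them freely.

The weight $\rho$ has no controlled regularity, but its monotonicity in time suffices for the following estimates.

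**Lemma 2.1.** *Let $Q_R^+=Q_R\cap\{t>t_1\}$. Let $v\in C_tL^2_x\cap L^2_tH^1_x$ on $Q_1^+$, and let $F,S$ be bounded.*

(a) *Suppose $\mathcal Lv\le\nabla\cdot F+S$, with $|F|+S_+\le\Lambda(v+k)$ on $\{v>0\}$ for some $k\ge0$. If $t_1>-1$, suppose also that $v(t_1)\le0$. Then $\sup_{Q_{1/2}^+}v\le C_\Lambda(\|v_+\|_{L^1(Q_1^+)}+k)$.*

(b) *Suppose $v\ge0$ and $\mathcal Lv=\nabla\cdot F+S$, with $|F|+S_-\le\Lambda v$ on $\{v\le1\}$. If $|\{v\ge1\}\cap Q_{1/2}^+|\ge\delta>0$, then $t_1<-\tau$ and $v\ge\tau$ on $B_{1/2}\times(-\tau,0]$, for some $\tau=\tau(\delta,\Lambda)>0$.*

(c) *There is $\alpha\in(0,1)$ such that $\mathcal Lh=0$ in $Q_1$ implies $\|h\|_{C^{\alpha,\alpha/2}(Q_{1/2})}\le C\|h\|_{L^1(Q_1)}$.*

*Proof.* For any $\Phi\ge0$,
$$\rho\,\partial_t\Phi(v)\ge\partial_t(\rho\Phi(v)). \tag{2.3}$$

(a) Put $y=v_++k$ and test with $\zeta^2(y^{p-1}-k^{p-1})$, where $p\ge2$ and $\zeta$ is a cutoff. By (2.3), the usual energy inequalities for $y^{p/2}$ hold, with constants that involve only the upper and lower bounds on $\rho$. Moser's iteration [9, 1] uses only these inequalities and gives the estimate with the $L^2$ norm. The usual interpolation argument lowers the exponent to $1$.

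(b) We adapt Moser's logarithmic estimate. Constants may depend on $\Lambda$. Let $\Phi(y)=y-1-\log y$ for $y\le1$ and $\Phi(y)=0$ for $y\ge1$. Then $\Phi'^2\le\Phi''\le y^{-2}$. For $L\ge1$ put $Z=\Phi(v+e^{-L})\in[0,L]$. The chain rule and Young's inequality give
$$\mathcal LZ+c|\nabla Z|^2\le\nabla\cdot(\Phi'F)+C,\qquad|\Phi'F|\le C.$$
By (2.3), for a spatial cutoff $\zeta$,
$$\frac d{dt}\int\rho\zeta^2Z+c\int\zeta^2|\nabla Z|^2\le C_\zeta. \tag{2.4}$$
Hence the space-time integral of $|\nabla Z|^2$ over $B_{7/8}$ is at most $CL$.

For small $\tau_0=\tau_0(\delta)$, the times $t<-2\tau_0$ at which $|\{Z(t)=0\}\cap B_{1/2}|\ge\tau_0$ form a set of measure at least $\tau_0$. By Poincaré's inequality, one such time $t'$ satisfies $\int_{B_{7/8}}Z(t')\le C_\delta\sqrt L$. Then (2.4) gives $\int_{B_{3/4}}Z(t)\le C_\delta\sqrt L$ for all $t\ge t'$. Part (a), on small cylinders, yields $Z\le C_\delta\sqrt L$ on $B_{1/2}\times(-\tau_0,0]$. Thus $v+e^{-L}\ge e^{-1-C_\delta\sqrt L}$ there. Take $L$ large.

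(c) Apply (a) to $\pm h$. If $0\le h\le1$ on a cylinder, then (b) applies to $2h$ or to $2(1-h)$, and reduces the oscillation by a fixed factor on a smaller cylinder. Iterate. ∎

**Lemma 2.2.** $\|a\|_{L^{1+2/n}(Q_{1/2}(s))}\le CE(1,s)$.

*Proof.* For a spatial cutoff $\zeta$ and $t>t_1$,
$$\frac d{dt}\int\zeta u\le C\int_{B_1}(a+|\nabla\sqrt a|^2).$$
The jump at $t_1$ is at most $Cr^2$. Averaging over starting times in $(s-1,s-\frac14)$ gives $\int_{B_{1/2}}a(t)\le CE(1,s)$ for $s-\frac14<t\le s$. Now apply the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2+4/n}$ to $\sqrt a$. ∎

## 3. An entropy inequality without initial gradients

**Lemma 3.1.**

(a) $I(\frac12)+\sup_t\int_{B_{1/2}}a\le C(H(1)+r^2)$.

(b) *If $H(1)\le H_*$, then $I(\frac12)\le C(H_*)\,(X(1)+m^*(1)+r^2)$.*

(c) *If $w\le\gamma$ on $Q_1$, then $j(\frac12,0)\le C(m(1,0)+r^2)$.*

*Proof.* Fix $\zeta\in C_c^\infty(B_1;[0,1])$ with $\zeta=1$ on $B_{1/2}$, and put $\phi=\zeta^8$. Throughout, $\varepsilon\in(0,1]$ is arbitrary.

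**Step 1: the auxiliary attractant.** Let $s\in[t_1,0)$ be a time at which $\operatorname{osc}_{B_1}w(s)\le\gamma$. Choose a constant $\bar w\in(0,M]$ with $0\le\bar w-w(s)\le\gamma$. Let $W$ solve $W'=-e^Wg(W)$ with $W(0)=\bar w$. For $t\ge s$ define
$$\hat w=W\Big(\int_s^ta\Big),\qquad\hat u=ae^{\hat w},\qquad\omega=e^{w-\hat w}.$$
Then $\hat w>0$, $u=\omega\hat u$, and
$$\hat w_t=-\hat ug(\hat w),\qquad J=\omega D(\nabla\hat u-\hat u\nabla\hat w)+ub .$$
Both $w$ and $\hat w$ solve $y_t=-ae^yg(y)$, and $e^yg(y)$ is nondecreasing. So $\hat w-w$ is nonnegative and nonincreasing in $t$. Hence
$$e^{-\gamma}\le\omega\le1,\qquad\omega_t\ge0 .$$
Put
$$k(t)=\frac{\int\phi u}{\int\phi\omega},\qquad k^*=\sup_{[s,0]}k,\qquad \ell=\log\frac{\hat u}k,\qquad\mathcal E=\int\phi u\ell,$$
$$\mathcal D=\int\phi\big(|\nabla\sqrt{\hat u}|^2+\hat u|\nabla\hat w|^2\big),\qquad\mathcal V=\inf_\lambda\int_{B_1}|\sqrt{\hat u}-\lambda|^2 .$$
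Note that $\mathcal D\ge c\int\phi|\nabla\sqrt a|^2$. Since $k$ is the mean of $\hat u$ for the weight $\phi\omega$, Jensen's inequality gives $\mathcal E\ge0$.

**Step 2: an interpolation inequality.** We claim that
$$\int\zeta^6\hat u\ell^2\le\varepsilon\int\phi|\nabla\sqrt{\hat u}|^2+C\varepsilon^{-1}\mathcal V. \tag{3.1}$$
Let $y=\sqrt{\hat u}-\sqrt k$. The triangle inequality in $L^2(\phi\omega\,dx)$ gives $|\sqrt k-\lambda|\le C\|\sqrt{\hat u}-\lambda\|_{L^2(B_1)}$ for $\lambda\ge0$. Thus $\|y\|_2^2\le C\mathcal V$. Also $\int\phi y^2\le Ck$.

Set $q=2+2/n$ and $\delta=\frac12-\frac1q\in(0,\frac14]$. Pointwise,
$$\hat u\ell^2\le C(y^2+k^{-\delta}|y|^{2+2\delta}),\qquad\zeta^6|y|^{2+2\delta}\le(\phi y^2)^\delta\cdot\zeta^4|y|\cdot|y| .$$
Hölder's inequality with exponents $1/\delta,q,2$, followed by Sobolev's inequality, gives
$$\int\zeta^6\hat u\ell^2\le C\|y\|_2^2+C\|\nabla(\zeta^4y)\|_2\|y\|_2 .$$
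This implies (3.1).

**Step 3: the entropy balance.** We have $\omega\hat u_t=u_t-\omega_t\hat u$ and $k'\int\phi\omega=\int\phi u_t-k\int\phi\omega_t$. Therefore
$$
\begin{aligned}
\mathcal E'&=\int\phi u_t\ell+\int\phi\omega_t(k-\hat u)\\
&\le-\int\phi J\cdot\frac{\nabla\hat u}{\hat u}-\int\ell J\cdot\nabla\phi+\int\phi uf\ell+k\int\phi\omega_t .
\end{aligned}
$$
Write $|\xi|_D^2=D\xi\cdot\xi$, and let $\Gamma=e^{\gamma\hat w}|\nabla\hat w|_D^2/(2g(\hat w))$. Then $\Gamma(s)=0$. Since $D$ does not depend on $t$,
$$\Gamma_t=-e^{\gamma\hat w}D\nabla\hat u\cdot\nabla\hat w-\tfrac12e^{\gamma\hat w}\Big(\gamma+\frac{g'(\hat w)}{g(\hat w)}\Big)\hat u|\nabla\hat w|_D^2 .$$
Put $P_1=|\nabla\hat u|_D/\sqrt{\hat u}$ and $P_2=\sqrt{\hat u}\,|\nabla\hat w|_D$. By (2.1) and $g'\ge0$,
$$\Gamma_t-\omega D(\nabla\hat u-\hat u\nabla\hat w)\cdot\frac{\nabla\hat u}{\hat u}\le-\tfrac12P_1^2-\tfrac\gamma2P_2^2+\tfrac{\sqrt\gamma}2P_1P_2\le-\tfrac14P_1^2-\tfrac\gamma4P_2^2 .$$
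Young's inequality, applied to the terms containing $b$ or $\nabla\phi$, now gives
$$\Big(\mathcal E+\int\phi\Gamma\Big)'+c\mathcal D\le C\int\zeta^6\hat u\ell^2+Cr^2k+\int\phi uf\ell+k\int\phi\omega_t .$$
The source term satisfies
$$uf\ell\le r^2u|\ell|+K(\mu u+|w_t|)u\ell_- .$$
Here $r^2u|\ell|\le\hat u\ell^2+r^2u$. Where $\ell<0$ we have $u\le\hat u<k$, so
$$u\ell_-\le k,\qquad \mu u^2\ell_-\le\min\{\mu k^2,\ \hat u\ell^2+\mu^2k^3\}.$$
By monotonicity, $\int_s^0(\omega_t+|w_t|)\,dt\le C$ at every $x$. Integrating in time and using (3.1), we obtain
$$\int_s^0\mathcal D\le C\mathcal E(s)+Ck^*+C\int_s^0\big(\mathcal V+r^2k+\min\{\mu k^2,k^3\}\big). \tag{3.2}$$
Testing the equation with $\phi$ gives
$$\frac d{dt}\int\phi u+c\mu k^2\le\varepsilon\mathcal D+C\varepsilon^{-1}\int_{B_1}a. \tag{3.3}$$
Since $\mathcal V+k\le C\int_{B_1}a$, (3.2) and (3.3) with small $\varepsilon$ imply
$$\int_s^0\mathcal D+k^*\le C\Big(\mathcal E(s)+k(s)+\int_s^0\!\!\int_{B_1}a\Big). \tag{3.4}$$

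**Proof of (a).** Take $s=t_1$. At this time $\hat u\le2r^2$, so $k\le2r^2$ and $\mathcal E\le Ck\log(2r^2/k)\le Cr^2$. Apply (3.4).

**Proof of (b).** Again take $s=t_1$, and let constants depend on $H_*$. By (3.4), $k^*\le C$. Also $\int k\le C$, so $\int k^3\le Ck^*$.

Given $t$, integrate (3.3) up to $t$. Start at $t_1$ if $t_1\ge t-1$, and otherwise at a time in $(t-1,t)$ where $k\le Cm(1,t)$. This gives
$$k^*\le\varepsilon\int\mathcal D+C\varepsilon^{-1}m^*(1)+Cr^2 .$$
In view of (3.2), it remains to show that $\int\mathcal V\le CX(1)$.

Let $\lambda(t)$ be the mean of $\sqrt a$ over $B_1$, and put
$$A=\int_{t_1}^ta,\qquad \bar A=\int_{t_1}^t\lambda^2\le C,\qquad \chi(x)=\int_{t_1}^0|\sqrt a-\lambda|^2dt .$$
The triangle inequality in $L^2(dt)$ gives $|\sqrt A-\sqrt{\bar A}|^2\le\chi$. Since $W$ is bounded and Lipschitz and $\bar A\le C$, it follows that $|W(A)-W(\bar A)|^2\le C\chi$. Hence
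$$|\sqrt{\hat u}-\lambda e^{W(\bar A)/2}|^2\le C|\sqrt a-\lambda|^2+C\lambda^2\chi .$$
The function $\lambda e^{W(\bar A)/2}$ depends only on $t$. Integration gives $\int\mathcal V\le C\int_{B_1}\chi=CX(1)$.

**Proof of (c).** If $t_1\ge-1$, then $H(1)=m(1,0)$ and (a) applies. Otherwise (3.4) holds for every $s\in(-1,0)$. Let $Y(s)=\int_s^0\!\int\phi|\nabla\sqrt a|^2$. At the starting time $s$ we have $\hat u=e^{\bar w}a$. Using $\mathcal E\le\int\phi\hat u(1+\ell^2)$ and (3.1), we find for a.e. $s$ that
$$Y(s)\le\varepsilon|Y'(s)|+C\varepsilon^{-1}\int_{B_1}a(s)+Cm(1,0).$$
Choose $\varepsilon=(1+s)/4$, multiply by $1+s$ and integrate over $(-1,0)$. Since $\int(1+s)^2|Y'|=2\int(1+s)Y$, we get $\int(1+s)Y\le Cm(1,0)$. As $Y$ is nonincreasing, $Y(-\frac14)\le Cm(1,0)$. ∎

## 4. Decay and positivity

**Lemma 4.1 (decay).** *For each $\theta\in(0,\frac14]$ there is $N=N(\theta)\ge1$ such that the following hold, with $C$ independent of $\theta$.*

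(a) *If $\min\{m(1,s),\sup_{Q_1(s)}w\}+r\le1/N$, then*
$$m(\theta,s)\le C\theta^2\big(m(1,s)+j(1,s)\big)+Nr^2 .$$

(b) *If $m^*(1)+r\le1/N$, then*
$$X(\theta)\le C\theta^\alpha I(1)+CN^2\big(H(1)(m^*(1)+r)^2+r^2\big).$$

*Proof.* Fix $s$, and write $m,j,E,\iota$ for their values at $(1,s)$. We may assume $m>0$. Put $Q=Q_{1/2}(s)$ and $\nu=\min\{m,\sup_{Q_1(s)}w\}$. Then $\iint_Q|\rho_t|\le C\nu$.

We will choose $\varepsilon\in(0,1)$ depending on $\theta$, and then $N$ depending on $\varepsilon$. The constants $C$ depend on none of these.

**Comparison with a linear equation.** Define $\psi$ by $\psi(0)=0$ and
$$\psi'(y)=1\quad(y\le1/\varepsilon),\qquad\psi'(y)=(1-\varepsilon\log(\varepsilon y))_+\quad(y\ge1/\varepsilon).$$
Then $\psi$ is concave and eventually constant. It satisfies $y|\psi''|\le\varepsilon$ and $y\psi'\le\psi\le y$. For $\kappa>0$ put $v=a/\kappa$. By (2.2), for $t>t_1$ we have $\mathcal L\psi(v)=\nabla\cdot F+S$, where
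$$F=\rho v\psi'(v)b,\qquad S=-\psi''(v)\rho(D\nabla v+vb)\cdot\nabla v+v\psi'(v)(\rho f+|\rho_t|).$$
Since $|\psi''(v)||\nabla v|^2\le4\varepsilon|\nabla\sqrt v|^2$, the norms on $Q$ satisfy
$$\|F\|_\infty\le C_\varepsilon r,\quad\|S_+\|_1\le C\varepsilon\frac j\kappa+C_\varepsilon(r+\nu),\quad\|S\|_1\le C\varepsilon\frac j\kappa+C_\varepsilon(r+m). \tag{4.1}$$

Let $\tilde S$ be either $S_+$ or $S$. Solve $\mathcal Lz=\nabla\cdot F+\tilde S$ in $Q\cap\{t>t_1\}$ with zero lateral data. As initial datum take $\psi(v(t_1))$ if $t_1>s-\frac14$, and $0$ otherwise. Set $z=0$ for $t<t_1$. By (2.3), we can use the $L^2$ energy estimate for the contribution of $F$ and the $L^1$ estimate for the rest. This gives
$$\sup_t\|z(t)\|_{L^1}\le C\big(\|F\|_\infty+\|\tilde S\|_1+r^2\iota/\kappa\big). \tag{4.2}$$
The function $h=\psi(v)-z$ has no jump at $t_1$ inside $Q$. Thus $\mathcal Lh\le0$ in all of $Q$ if $\tilde S=S_+$, and $\mathcal Lh=0$ if $\tilde S=S$.

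**Proof of (a).** Take $\kappa=E$ and $\tilde S=S_+$. Lemma 2.2 gives $\iint_Q(v-\psi(v))\le C\varepsilon^{2/n}$. Lemma 2.1(a) gives $h\le C(1+\|z\|_1)$ on $Q_{1/4}(s)$. Hence
$$\iint_{Q_\theta(s)}v\le C\big(\theta^{n+2}+\varepsilon^{2/n}+\varepsilon+C_\varepsilon(r+\nu)+r^2/E\big).$$
Take $\varepsilon$ small and then $N$ large, and multiply by $\theta^{-n}E$.

**Proof of (b).** Put $G=j+N^2\big(m(m+r)^2+r^2\iota\big)$. It suffices to prove
$$\theta^{-n}\int_{s-1/16}^s\inf_\lambda\int_{B_\theta}|\sqrt a-\lambda|^2\le C\theta^\alpha G \tag{4.3}$$
and then to sum over $s=0,-\frac1{16},-\frac2{16},\dots$.

Take $\tilde S=S$. Let $\kappa$ be the least number $\ge G$ for which $\iint_Q\psi(a/\kappa)\le1$, and put $\sigma=(G/\kappa)^{1/2}\le1$. Then
$$\sigma=1\quad\text{or}\quad\iint_Q\psi(v)=1. \tag{4.4}$$
Since $\kappa\le\max\{G,m\}$, we have $\sigma\ge N(m+r)$. Also $j/\kappa\le\sigma^2$ and $r^2\iota/\kappa\le\sigma^2/N^2$. For large $N$, (4.1) and (4.2) therefore give
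$$\|F\|_\infty+\|S\|_1+\frac{r^2\iota}\kappa+(\sup\psi)\iint_Q|\rho_t|+\sup_t\|z(t)\|_1\le C\varepsilon\sigma. \tag{4.5}$$
Since $v\psi'(v)^2\le\psi(v)$, the Cauchy–Schwarz inequality gives $\|\nabla\psi(v)\|_{L^1(Q)}\le2\sigma$.

Fix $0\le\xi\in C_c^\infty(B_{1/2})$ with $\int\xi=1$, and let $p(t)=\int\xi\rho\psi(v)/\int\xi\rho$. For $t>t_1$,
$$p'\int\xi\rho=-\int(\rho D\nabla\psi(v)+F)\cdot\nabla\xi+\int\xi S+\int\xi\rho_t(\psi(v)-p).$$
So the total variation of $p$ on $(s-\frac14,s]$, including a possible jump at $t_1$, is at most $C\sigma$. With $p_0=p(s)$, Poincaré's inequality gives $\|\psi(v)-p_0\|_{L^1(Q)}\le C\sigma$. Thus $p_0\le C$, and (4.4) implies $p_0+\sigma\ge c$.

By (4.5), also $\|h-p_0\|_{L^1(Q)}\le C\sigma$. Apply Lemma 2.1(c) to $h-p_0$, and fix $t\in(s-\frac1{16},s)$. With $h_0=h(0,t)_+$ we get
$$\operatorname{osc}_{B_\theta}h(t)\le C\theta^\alpha\sigma,\qquad h_0\le C,\qquad h_0+\sigma\ge c .$$
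By (4.5), the set $Z_t=\{x:|z(x,t)|>\theta^\alpha\sigma\}$ has measure at most $C\varepsilon\theta^{-\alpha}$. On $B_\theta\setminus Z_t$ we have $|\psi(v)-h_0|\le C\theta^\alpha\sigma$. For small $\varepsilon$ this forces $\psi(v)<1/\varepsilon$, so $\psi(v)=v$ there. On this set, therefore,
$$|\sqrt v-\sqrt{h_0}|^2\le\min\Big\{|v-h_0|,\frac{|v-h_0|^2}{h_0}\Big\}\le\frac{C\theta^\alpha\sigma^2}{\max\{\sigma,h_0\}}\le C'\theta^\alpha\sigma^2 .$$
Consequently $y=\big(|\sqrt v-\sqrt{h_0}|-(C'\theta^\alpha)^{1/2}\sigma\big)_+$ vanishes on $B_\theta\setminus Z_t$. If $\varepsilon$ is small in terms of $\theta$, the Hölder and Sobolev–Poincaré inequalities, with $q=2+2/n$, give
$$\int_{B_\theta}y^2\le C_\theta|Z_t|^{1-2/q}\int_{B_\theta}|\nabla y|^2\le\theta^{n+\alpha}\int_{B_\theta}|\nabla\sqrt v|^2 .$$
Integrating the last two estimates and multiplying by $\kappa\theta^{-n}$ proves (4.3). ∎

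**Lemma 4.2 (positivity).** *For each $P\ge1$ there is $\tau=\tau(P)\in(0,\frac14]$ with the following properties.*

(a) *If $E(1,s)\le Pm(\frac12,s)$, then $a\ge\tau\min\{1,m(\frac12,s)\}$ on $B_{1/2}\times(s-2\tau,s]$.*

(b) *If $H(1)+1\le PH(\frac14)$, then there are numbers $0\le m_l\le m^*(\frac14)$ and disjoint intervals $T_l\subset(-\infty,-\tau)$ of length $\tau$ such that*
$$\sum_lm_l\ge\tfrac12H(\tfrac14),\qquad a\ge\tau\min\{1,m_l\}\ \text{ on }B_{1/4}\times T_l .$$

*Proof.* (a) Let $m'=m(\frac12,s)$, which we may assume positive. By Lemma 2.2 and Hölder's inequality, $|\{a\ge cm'\}\cap Q_{1/2}(s)|\ge\delta(P)>0$. Apply Lemma 2.1(b) to $v=a/\min\{1,cm'\}$. This is allowed by (2.2), because $f\ge-C$ where $a\le1$.

(b) Let $s_l=-l/16$ and $m_l=m(\frac14,s_l)$ for $l\ge0$. Then $\sum m_l=H(\frac14)$, and Lemma 3.1(a) gives
$$\sum_lE(\tfrac12,s_l)\le C(H(1)+1)\le CPH(\tfrac14).$$
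The indices with $E(\frac12,s_l)\le2CPm_l$ thus carry at least half of $\sum m_l$. Keep only these indices, apply (a) at scale $\frac12$, and decrease $\tau$. ∎

## 5. Proof of Theorem 3

**Proposition 5.1.** *There is $\eta\in(0,\gamma]$ such that every solution in $\mathcal S_1$ satisfies*
$$m(r,0)\le C_0r^\beta\qquad(0<r\le1).$$
*Here $C_0$ and $\beta\in(0,1]$ depend only on $n,K,M$, a lower bound for $g(\eta)$, and an upper bound for $H(1)$. If $w\le\eta$ on $Q_1$, then $H(1)$ may be replaced by $m(1,0)$.*

*Proof.* **Step 1: decay where $w$ is small.** Suppose $w\le\eta\le\gamma$ on $Q_r$. Lemma 3.1(c) gives $j(r/2,0)\le C(m(r,0)+r^2)$. Apply Lemma 4.1(a) at scale $r/2$, with a small fixed $\theta$. We obtain $\eta,\theta_0,r_0$, depending only on $n,K,M$, such that
$$m(\theta_0r,0)\le\tfrac12m(r,0)+Cr^2\qquad\text{if }r\le r_0\text{ and }w\le\eta\text{ on }Q_r. \tag{5.1}$$
Iterating this proves the last assertion. In general, put
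$$r_*=\sup\{r\le1:\ w\le\eta\text{ on }Q_r\},\qquad\sup\emptyset=0 .$$
By (5.1), it suffices to prove the estimate for $r>r_*$.

Let $L=M/g(\eta)$. Since $w_t\le-ag(w)$, we have $w(x,t)\le\eta$ as soon as $\int_{-\infty}^ta(x,\cdot)\ge L$. Hence, for $\tau\le\frac14$,
$$\int_{-\infty}^{-\tau R^2}a\,dt\ge L\ \text{ on }B_{R/4}\quad\Longrightarrow\quad r_*\ge\tau R. \tag{5.2}$$

**Step 2: counting scales.** Call a dyadic radius $R\le1$ *$\tau$-active* if $a\ge\tau R^{-2}$ on $B_{R/4}\times T$ for some interval $T\subset(-\infty,-\tau R^2)$ of length $\tau R^2$. We claim that the number of $\tau$-active radii larger than $r_*$ is bounded in terms of $\tau$ and $L$.

Let $R_1>\dots>R_p$ be $\tau$-active, with intervals $T_l$. The numbers $R_l^{-2}$ are distinct powers of $4$. So on $B_{R_p/4}$, even if the intervals overlap,
$$a\ge\tau\max_lR_l^{-2}\mathbf 1_{T_l}\ge\tfrac34\tau\sum_lR_l^{-2}\mathbf 1_{T_l}.$$
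Thus $\int_{-\infty}^{-\tau R_p^2}a\,dt\ge\frac34\tau^2p$ there. For $p=\lceil4L/(3\tau^2)\rceil$, (5.2) gives $r_*\ge\tau R_p$. At most $\log_2(1/\tau)$ dyadic radii then lie in $(r_*,R_p)$. This proves the claim.

**Step 3: a scale-invariant bound.** Let $\tau=\tau(2)$ be as in Lemma 4.2, and let $L_1=\max\{1,2L/\tau^2\}$. Suppose that $r=4^{-i}>r_*$ satisfies
$$H(r/4)>\max\{H(r),L_1\}. \tag{5.3}$$
Then Lemma 4.2(b) applies at scale $r$ with $P=2$. If some $m_l\ge1$, then $r$ is $\tau$-active. Otherwise $\int_{-\infty}^{-\tau r^2}a\,dt\ge\tau^2L_1/2\ge L$ on $B_{r/4}$, so $r\le r_*/\tau$ by (5.2).

Hence (5.3) holds for only boundedly many $i$. Since always $H(r')\le(r/r')^nH(r)$ for $r'\le r$, we conclude that
$$H(r)\le H_*\qquad(r_*<r\le1), \tag{5.4}$$
where $H_*$ depends only on the quantities listed in the proposition. Below, $C_*$ may depend on $H_*$. By Lemma 3.1(a), $I(r)\le C_*$ for $r_*<r\le\frac12$.

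**Step 4: decay at all but boundedly many scales.** Put $\Psi=I+m^*$. Let $\theta\le\frac14$ be dyadic and $N=N(\theta)$. Suppose that $\theta r>r_*$ and $m^*(r)+r\le\varepsilon_*\le1/N$. Apply Lemma 3.1(b) at scale $\theta r$, and then both parts of Lemma 4.1 at scale $r$. Using (5.4), we get
$$
\begin{aligned}
\Psi(\theta r/2)&\le C_*\big(X(\theta r)+m^*(\theta r)+r^2\big)\\
&\le C_*\theta^\alpha\Psi(r)+C_*N^2\big(\varepsilon_*m^*(r)+r^2\big).
\end{aligned}
$$
Choose first $\theta$ with $C_*\theta^\alpha\le\frac14$, and then $\varepsilon_*$ with $C_*N^2\varepsilon_*\le\frac14$. With $\lambda=\theta/2$ this gives
$$\Psi(\lambda r)\le\tfrac12\Psi(r)+C_*'r^2. \tag{5.5}$$

Now let $r\in(r_*,\frac14]$ be dyadic with $m^*(r)>\varepsilon_*/2$. For some $s$ we have $m(r,s)>\varepsilon_*/2$, while
$$E(2r,s)\le H(2r)+I(2r)+1\le C_* .$$
By Lemma 4.2(a), $2r$ is $\tau'$-active, with $\tau'$ depending only on $C_*/\varepsilon_*$. Step 2 bounds the number of such $r$.

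Consider the radii $r_i=\lambda^i/4$, as long as $r_{i+1}>r_*$. We have shown that (5.5) holds at $r=r_i$ for all but boundedly many $i$. For the remaining $i$, we use $\Psi(r_{i+1})\le\lambda^{-n}\Psi(r_i)$. The quantity $\Psi(r_i)+4C_*'r_i^2$ is therefore at least halved at every step, apart from boundedly many steps at which it grows by at most the factor $\lambda^{-n}$. Hence $m(r,0)\le\Psi(r)\le C_0r^\beta$ for $r_*<r\le\frac14$. Larger radii are trivial. ∎

*Proof of Theorem 3.* There is $R_0\le\frac14$, with the same dependence as $C_1$, such that rescaling by $R_0$ about any $(x_0,t_0)\in B_{3/4}\times(0,T]$ gives a solution in $\mathcal S_1$. The first estimate in (1.5) follows from Lemma 3.1(a) and a covering argument.

For the second, let $\Theta=(\frac34-|x_0|)^2a(x_0,t_0)$ be the maximum of $(\frac34-|x|)^2a$ on $\bar B_{3/4}\times[0,T]$. Put $R=a(x_0,t_0)^{-1/2}$. We may assume that $\Theta\ge4$, $t_0>0$ and $r:=R/R_0\le1$, since otherwise $\Theta$ is already bounded.

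Then $R\le\frac12(\frac34-|x_0|)$. The solution rescaled by $R$ about $(x_0,t_0)$ lies in $\mathcal S_r$ and satisfies
$$a(0,0)=1,\qquad a\le4\ \text{ on }Q_1,\qquad\iint_{Q_1}a\le C_0r^\beta,$$
the last by Proposition 5.1. By (2.2), Lemma 2.1(a) applies to $v=a-r^2$ with $k=r^2$. It gives $1\le C(C_0r^\beta+r^2)$. So $r$ is bounded below, and $\Theta$ is bounded above.

If $w(\cdot,0)\le\eta$, use the last assertion of Proposition 5.1. ∎

## 6. Classical solutions

### Estimates up to the boundary

Near a boundary point, after a rotation, $\Omega=\{x_n>\varphi(x')\}$ with $|\nabla\varphi|\le\frac12$. The map $x\mapsto(x',x_n-\varphi(x'))$ preserves volume and the form of (1.1). By the no-flux condition, even reflection across the flattened boundary gives a distributional solution. Its coefficients may be discontinuous, which Theorem 3 allows.

Thus, for $x\in\bar\Omega$ and $\ell\le\ell_0(\Omega)$, we obtain a solution on a full ball of radius $\ell$. This ball covers, at most twice, a relatively open set $U_\ell(x)$ with
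$$\bar\Omega\cap B_{\ell/2}(x)\subset U_\ell(x)\subset\bar\Omega\cap B_{2\ell}(x).$$

**Proposition 6.1.** *Assume (1.3), with $d>0$ on $\bar\Omega$. Every Lipschitz solution of (1.1)–(1.2) on $\bar\Omega\times[0,T]$ with $u>0$ and $0\le w\le M$ satisfies $u\le C$. The constant depends only on $\Omega,K,M$, upper bounds for $T$ and $u_0$, a modulus of continuity of $w_0$, and a positive function bounding $g$ from below on $(0,M]$. It does not depend on $\min d$.*

*Proof.* Let $\ell(x)=c\sqrt{d(x)}$. Choose $c$ so small that $\ell\le\ell_0$, and $\frac12\le\ell(y)/\ell(x)\le2$ for $y\in U_{\ell(x)}(x)$. Dilate the ball representing $U_{\ell(x)}(x)$ to $B_1$, leaving $t$ and the values of $u$ unchanged. By (1.3), Theorem 3 applies with constants independent of $x$. Put
$$Y(t)=\sup_x\ \ell(x)^{-n}\int_{U_{\ell(x)/2}(x)}u(t).$$
Each $U_{\ell(x)}(x)$ is covered by boundedly many sets $U_{\ell(y)/2}(y)$ centred in it. The first estimate in (1.5) thus gives $Y(t)\le C+C\int_0^tY$. Gronwall's lemma bounds $Y$, and the second estimate in (1.5) then bounds $u$. ∎

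### Proof of Theorem 1

We may assume $u_0\not\equiv0$. Constants may now depend on all the data. Uniqueness is a special case of the uniqueness proved in Section 7.

**Part 1.** Let $\mathcal Av=\nabla\cdot(D\nabla v+vb)$, with the boundary condition $(D\nabla v+vb)\cdot\mathbf n=0$. Let $W(\cdot,y)$ solve $W'=-e^Wg(W)$ with $W(0)=y$. The problem is equivalent to
$$a_t=\mathcal Aa+\mathcal N[a],\qquad\mathcal N[a]=\nabla w\cdot(D\nabla a+ab)+a\big(f+ug(w)\big),$$
where $w=W(\int_0^ta,w_0)$ and $u=e^wa$. We use the $W^{2,1}_p$ and Schauder estimates for $\partial_t-\mathcal A$ [7, Ch. IV], with large $p>n+2$.

Extend $f$ as a $C^1$ function, and $g$ as a smooth compactly supported function. Then $\mathcal N$ is Lipschitz on bounded sets from $C([0,T];C^1(\bar\Omega))$ to $L^\infty$. Passing from $L^\infty$ to $L^p$ gains a factor $T^{1/p}$, and $W^{2,1}_p\subset C([0,T];C^1(\bar\Omega))$. So the contraction principle gives a local solution. It is classical by the Schauder estimates. The maximum principle and Hopf's lemma give $a>0$ on $\bar\Omega$ for $t>0$, and hence $0\le w\le M$.

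Suppose the maximal existence time $T_*$ is finite. Proposition 6.1, with $d=1$ and started at a small positive time, bounds $a$ up to $T_*$. Put $Y(t)=\int_0^t\|\nabla a\|_{2p}^{2p}$. The formula for $w$ gives $\|\nabla w(t)\|_{2p}^{2p}\le C(1+Y(t))$. The Gagliardo–Nirenberg inequality $\|\nabla a\|_{2p}^2\le C\|a\|_\infty\|a\|_{W^{2,p}}$ and the $W^{2,1}_p$ estimate give
$$Y(t)\le C+C\int_0^t\|\nabla w\|_{2p}^p\big(1+\|\nabla a\|_{2p}^p\big)\le C+\tfrac12Y(t)+C\int_0^tY .$$
So $Y$ is bounded, and $a$ is bounded in $W^{2,1}_p$ up to $T_*$. The Schauder estimates then bound $a$ and $w$ in $C^{2+\vartheta,1+\vartheta/2}$. The solution extends past $T_*$, a contradiction.

**Part 2.** If $f\le0$ or $\mu>0$, integrating (1.1) bounds the mass. Assume now that the mass is bounded, and let $\mathcal H(T)=\int_1^T\!\int_\Omega a$. If $\mathcal H$ is bounded, Theorem 3 bounds $u$ for all time. Otherwise we claim that
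$$\inf_\Omega\int_1^Ta\,dt\ge c\,\mathcal H(T)\qquad\text{whenever }\mathcal H(T)\ge1. \tag{6.1}$$
Cover $\bar\Omega$ by finitely many sets $U^i=U_{\ell/4}(x_i)$. Take $\ell$ so small that, for every $T$, the solution on $[1,T]$ rescaled by $\ell$ about $(x_i,T)$ lies in $\mathcal S_1$. For these rescaled solutions, $H(1)\le C\mathcal H(T)$ and $m^*(\frac14)\le C$.

If $\int_1^T\!\int_{U^i}a\ge\delta\mathcal H(T)$, then Lemma 4.2(b) gives $\int_1^Ta\,dt\ge c_\delta\mathcal H(T)$ everywhere on $U^i$. Every set of the cover that meets $U^i$ then satisfies the same hypothesis with a smaller $\delta$. At least one set satisfies it with a fixed $\delta$. Since $\bar\Omega$ is connected, (6.1) follows.

By (6.1), $w\to0$ uniformly. Restart at a time when $w\le\eta$, and apply the last assertion of Theorem 3.

**Part 3.** Mass is conserved, so $\mathcal H(T)\ge c(T-1)$. By (6.1), $\varepsilon(t):=\|w(t)\|_\infty\to0$, exponentially if $g'(0)>0$. By Part 2, $|\rho-1|+|\rho_t|\le C\varepsilon(t)$.

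Integration over $\Omega$ shows that the principal eigenvalue of $\mathcal A$ is zero. So $\pi$ exists, is unique, and is positive on $\bar\Omega$. The field $J_\pi=D\nabla\pi+\pi b$ is divergence free and tangent to $\partial\Omega$. With $q=a/\pi-1$, the flux is $J=\rho\pi D\nabla q+\rho(1+q)J_\pi$. Since $\int(1+q)J_\pi\cdot\nabla q=0$, testing with $q$ gives
$$\frac12\frac d{dt}\int\rho\pi q^2+\int\rho\pi|\nabla q|_D^2\le C\varepsilon-\int(\rho-1)(1+q)J_\pi\cdot\nabla q .$$
Also $|\int\pi q|=|\int(a-u)|\le C\varepsilon$. By Poincaré's inequality, $y=\int\rho\pi q^2$ satisfies $y'+cy\le C\varepsilon$. This gives convergence in $L^2$. Finally,
$$\mathcal L(a-\pi)=\nabla\cdot\big(\rho(a-\pi)b+(\rho-1)J_\pi\big)+a|\rho_t|,$$
with no flux through $\partial\Omega$. Lemma 2.1(a), applied to $\pm(a-\pi)$ after reflection, gives uniform convergence. It is exponential when $\varepsilon$ decays exponentially. ∎

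## 7. Proof of Theorem 2

**A cutoff.** Let $\chi_\delta=\chi(\sqrt d/\delta)$, where $\chi$ is smooth with values in $[0,1]$, $\chi=0$ on $[0,1]$, and $\chi=1$ on $[2,\infty)$. As in [13], the Lipschitz continuity of $\sqrt d$ gives
$$\sqrt d\,|\nabla\chi_\delta|\le C\,\mathbf 1_{\{0<\sqrt d<2\delta\}}. \tag{7.1}$$
For $v\in V$, it follows that $\chi_\delta v\in H^1(\Omega)$ and $\chi_\delta v\to v\mathbf 1_{\Omega_+}$ in $V$. In particular, for smooth $v$, the function $v\mathbf 1_{\{d=0\}}$ lies in the closure of $H^1(\Omega)$. Hence $C^\infty(\bar\Omega)$ is dense in $V$, and (1.4) extends to all $\varphi\in H^1(0,T;V)$ with $\varphi(T)=0$.

**Existence.** Along a sequence $\varepsilon\to0$, choose smooth approximations by mollification as follows.

* $D_\varepsilon\to D$ and $b_\varepsilon\to b$ a.e., with $b_\varepsilon$ compactly supported in $\Omega$. They satisfy (1.3) for $d+\varepsilon$, with a fixed larger $K$.
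* $g_\varepsilon\ge g$ satisfies (G), and $g_\varepsilon\to g$ uniformly.
* $w_{0\varepsilon}\to w_0$ uniformly, with values in $[0,M]$.
* $a_{0\varepsilon}>0$ is constant near $\partial\Omega$, and $a_{0\varepsilon}\to u_0e^{-w_0}$ boundedly a.e.

Theorem 1 gives global classical solutions. By Proposition 6.1, $u_\varepsilon\le C(T)$ on $\Omega\times(0,T)$. Testing with $a_\varepsilon$ then gives
$$\int_0^T\!\!\int_\Omega(d+\varepsilon)|\nabla a_\varepsilon|^2\le C(T).$$

Let $B\Subset\Omega_+$ be a ball. Along a subsequence, $a_\varepsilon\rightharpoonup a$ in $L^2(0,T;H^1(B))$. The functions $\int_0^ta_\varepsilon$ are bounded in $H^1(B\times(0,T))$, so we may assume that they converge a.e. Hence $w_\varepsilon\to w=W(\int_0^ta,w_0)$ a.e.

By the equation and the Aubin–Lions lemma, $u_\varepsilon\to u=e^wa$ in $L^2(0,T;H^{-1}(B))$. Therefore $\iint\zeta e^{w_\varepsilon}a_\varepsilon^2\to\iint\zeta e^wa^2$ for every cutoff $\zeta$ in $B$. So $a_\varepsilon\to a$ strongly in $L^2_{\rm loc}$.

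A diagonal argument gives $(u,w)$ on $\Omega_+\times(0,\infty)$, with the above bounds. It satisfies (1.4) for the test functions $\chi_\delta\varphi$. By (7.1), $\int_0^T\!\int|J||\nabla\chi_\delta|\to0$. Thus (1.4) holds with $\Omega_+$ in place of $\Omega$.

On $\{d=0\}$, define $(u,w)$ by the ordinary differential equations $u_t=uf$, $w_t=-ug(w)$. Their solution is global, and $u\le e^{Kt}u_0$. The two pieces together form a bounded weak solution.

**Uniqueness.** Let $(u_i,w_i)$, $i=1,2$, be two solutions, and fix $T$. Put
$$a=a_1-a_2,\qquad\xi=\int_0^ta,\qquad Y(\tau)=\int_0^\tau\|a\|_2^2+\sup_{t\le\tau}|\xi(t)|_d^2 .$$
Since $w_i=W(\int_0^ta_i,w_0)$, we have
$$|\rho_1-\rho_2|\le C|\xi|,\qquad|u_1-u_2|+|u_1f_1-u_2f_2|\le C(|a|+|\xi|).$$
Below, $\tau\le1$ and space-time integrals are over $\Omega\times(0,\tau)$. Note that $\|\xi(t)\|_2^2\le\tau Y(\tau)$ for $t\le\tau$.

We first show that
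$$\iint d\,\xi^2|\nabla a_2|^2\le C\iint\big(\xi^2+|\xi||a|+d|\nabla\xi|^2\big)\le C\tau Y(\tau). \tag{7.2}$$
Let $v^h=h^{-1}\int_t^{t+h}v$ denote the Steklov average. Since $\rho_2$ is Lipschitz in time, $\partial_tu_2^h-\rho_2\partial_ta_2^h$ is bounded uniformly in $h$. Test the averaged equation for $u_2$ with $a_2^h\xi^2\in V$. As $\xi(0)=0$, integration by parts in time shows that the time term is at least $-C\iint(\xi^2+|\xi||a|)$. Moreover,
$$J_2\cdot\nabla(a_2\xi^2)\ge c\,d\,\xi^2|\nabla a_2|^2-C(\xi^2+d|\nabla\xi|^2).$$
Letting $h\to0$ proves (7.2).

Now test the difference of the two equations with $\varphi=(\xi(\tau)-\xi(t))\mathbf 1_{t<\tau}$, so that $\varphi_t=-a$ for $t<\tau$. The time term is
$$\iint(u_1-u_2)a\ge\tfrac12\iint a^2-C\iint\xi^2 .$$
The difference of the fluxes is
$$J_1-J_2=\rho_1D\nabla a+(\rho_1-\rho_2)D\nabla a_2+(u_1-u_2)b .$$
Its first part contributes
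$$\iint\rho_1D\nabla a\cdot\nabla\varphi=\frac12\int e^{w_0}|\nabla\xi(\tau)|_D^2+\frac12\iint\partial_t\rho_1\,|\nabla\varphi|_D^2 .$$
Since $\partial_t\rho_1$ is bounded, Young's inequality and (7.2) give
$$\iint a^2+|\xi(\tau)|_d^2\le C\iint\big(\xi^2+\varphi^2+d|\nabla\varphi|^2+d\,\xi^2|\nabla a_2|^2\big)\le C\tau Y(\tau).$$
Hence $Y(\tau)\le C\tau Y(\tau)$, so $Y(\tau)=0$ for small $\tau$. The constant depends only on the data and the bounds for $u_1,u_2$ on $(0,T)$. Finitely many repetitions therefore give uniqueness on $(0,T)$. ∎

**Remark.** If also $w_0\in H^1(\Omega)$, the formula for $w$ gives $w\in L^\infty(0,T;V)$, and hence $u\in L^2(0,T;V)$. For $n=1$, $D=d$ and $b=d_x$, an integration by parts then shows that our solution satisfies the integral identities of [13, Definition 1.1].

## References

1. D. G. Aronson, J. Serrin, *Local behavior of solutions of quasilinear parabolic equations*, Arch. Rational Mech. Anal. 25 (1967), 81–122.
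2. L. Corrias, B. Perthame, H. Zaag, *A chemotaxis model motivated by angiogenesis*, C. R. Acad. Sci. Paris, Ser. I 336 (2003), 141–146.
3. L. Corrias, B. Perthame, H. Zaag, *Global solutions of some chemotaxis and angiogenesis systems in high space dimensions*, Milan J. Math. 72 (2004), 1–28.
4. C. Engwer, A. Hunt, C. Surulescu, *Effective equations for anisotropic glioma spread with proliferation: a multiscale approach and comparisons with previous settings*, Math. Med. Biol. 33 (2016), 435–459.
5. A. Friedman, J. I. Tello, *Stability of solutions of chemotaxis equations in reinforced random walks*, J. Math. Anal. Appl. 272 (2002), 138–163.
6. F. Heihoff, *Global solutions to a haptotaxis system with a potentially degenerate diffusion tensor in two and three dimensions*, Nonlinearity 36 (2023); arXiv:2202.07112.
7. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.
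8. N. Mohan, A. Hussein, B. Simeon, C. Surulescu, *On a PDE-ODE-ODE model for meniscus tissue regeneration with space-dependent, possibly degenerate diffusion tensor*, arXiv:2611.17063.
9. J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. 17 (1964), 101–134.
10. B. Perthame, A. Vasseur, *Regularization in Keller–Segel type systems and the De Giorgi method*, Commun. Math. Sci. 10 (2012), 463–476.
11. F. Shi, W. Wang, G. Yang, *Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension*, arXiv:2612.03707. See also arXiv:2609.35204.
12. M. Winkler, *Singular structure formation in a degenerate haptotaxis model involving myopic diffusion*, J. Math. Pures Appl. 112 (2018); arXiv:1706.05211.
13. M. Winkler, C. Surulescu, *Global weak solutions to a strongly degenerate haptotaxis model*, Commun. Math. Sci. 15 (2017); arXiv:1603.04233.
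14. A. Zhigun, C. Surulescu, A. Hunt, *Global existence for a degenerate haptotaxis model of tumor invasion under the go-or-grow dichotomy hypothesis*, arXiv:1605.09226.
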